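\documentclass[reqno]{amsart}

\usepackage[english]{babel}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\arsinh}{arsinh}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\CC}{\widehat{\mathbb{C}}}
\newcommand{\Zbar}{\overline{\mathcal{Z}_\Delta}}

\title[Roots inside the cardioid]{On the roots of the independence polynomial inside the cardioid for every degree bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In \cite{PR} Peters and Regts determined the maximal zero-free domain $U_\Delta$ for the independence polynomials of Cayley trees of maximum degree $\Delta$. Other graphs of maximum degree $\Delta$ are known to have roots in $U_\Delta$ when $3\le\Delta\le 9$ and when $\Delta$ is sufficiently large. We prove that for every $\Delta\ge3$ such roots are dense in a neighborhood of every non-real boundary point of $U_\Delta$. This is false at the two real boundary points. We also answer two questions of Buys for every $\Delta \geq 3$: spherically symmetric trees have roots inside $U_\Delta$, but they do not determine the zero-free region of all graphs. No computer calculations are used.
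\end{abstract}

\maketitle

\section{Introduction}

The \emph{independence polynomial} of a finite simple graph $G$ is
\[
Z_G(\lambda)=\sum_{I}\lambda^{|I|},
\]
where $I$ ranges over the independent sets of $G$. It is the partition function of the hard-core model.

Fix $\Delta\ge3$ and put $d=\Delta-1$. We write $\mathcal G_\Delta$ for the class of graphs of maximum degree at most $\Delta$, $\mathcal Z_\Delta$ for the set of all roots of $Z_G$ with $G\in\mathcal G_\Delta$, and $D_\Delta$ for the component of $\C\setminus\Zbar$ that contains $0$. On $D_\Delta$ one can approximate $Z_G$ in polynomial time \cite{Barvinok,PatelRegts}, whereas parameters at which this is \#P-hard are dense in $\Zbar$ \cite{dBBGPR}.

Peters and Regts \cite{PR} showed that the maximal zero-free domain around $0$ for Cayley trees is the \emph{cardioid}
\[
U_\Delta=\{\Lambda(\alpha):|\alpha|<1\},\qquad \Lambda(\alpha)=\frac{-\alpha\, d^d}{(d+\alpha)^{d+1}}.
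\]
Its real boundary points are $-\lambda_\Delta^*=\Lambda(1)$ and $\lambda_\Delta=\Lambda(-1)$, and the interval between them lies in $D_\Delta$ \cite{Shearer,ScottSokal,PR}. They asked whether $D_\Delta=U_\Delta$. According to \cite{Buys}, a negative answer was first claimed by Rivera-Letelier and \v{S}tefankovi\v{c}. Two results on this question have been published.

\begin{theorem}[Theorem 3 in \cite{Buys}]\label{thm:Buys}
If $3\le\Delta\le9$, then $\mathcal Z_\Delta\cap U_\Delta\neq\emptyset$.
\end{theorem}

The proof uses a numerical computation for each of the seven degrees. The second result, due to Bencs, Buys and Peters, concerns the limit $\Delta\to\infty$.

\begin{theorem}[Part of Theorems 1.1 and 1.2 in \cite{BBP}]\label{thm:BBP}
There is an open set $\mathcal U_\infty$ whose closure contains no non-real point of the curve $\{-\alpha e^{-\alpha}:|\alpha|=1\}$, such that every open neighborhood of $\overline{\mathcal U_\infty}$ contains $d\cdot(\C\setminus\Zbar)$ for all large $\Delta$.
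\end{theorem}

This extends Theorem~\ref{thm:Buys} to all $\Delta$ above an unspecified threshold, and the intermediate degrees are left open in \cite{BBP}. Moreover, there is no single $\Delta$ for which Theorem~\ref{thm:BBP} covers all non-real points of $\partial U_\Delta$. Our main result treats every degree and every boundary point.

\begin{theorem}\label{thm:main}
For every $\Delta\ge3$, every non-real point of $\partial U_\Delta$ has a neighborhood in which $\mathcal Z_\Delta$ is dense. Consequently
\[
\overline{D_\Delta}\cap\partial U_\Delta=\{-\lambda_\Delta^*,\lambda_\Delta\}.
\]
\end{theorem}

The roots in \cite{Buys} belong to \emph{spherically symmetric} trees, that is, rooted trees in which vertices on the same level have equally many children. These trees are governed by the semigroup $H_\Delta$ generated by the maps
\[
f_k(z)=\frac{\lambda}{(1+z)^k},\qquad 1\le k\le d .
\]
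Let $V_\Delta$ be the set of $\lambda$ at which every $g\in H_\Delta$ other than the iterates of $f_1$ has exactly one attracting fixed point. Buys observed that $D_\Delta\subseteq V_\Delta\subseteq U_\Delta$. He asked whether $V_\Delta\ne U_\Delta$ for $\Delta\ge10$, and whether $D_\Delta=V_\Delta$ for some $\Delta$ \cite[Section 5]{Buys}. In \cite[Remark 5.5]{BBP} these questions are phrased in terms of roots of spherically symmetric trees. There the first is settled for large $\Delta$ and the second is left open. The next two theorems answer both questions in both formulations. By a \emph{once subdivided Cayley tree} we mean a complete $d$-ary tree in which all edges between one pair of consecutive levels are subdivided once.

\begin{theorem}\label{thm:subdivided}
Let $\Delta\ge3$ and let $W$ be an open set that meets $\partial U_\Delta$. Then $W\cap U_\Delta$ contains a root of the independence polynomial of a once subdivided Cayley tree, as well as a parameter outside $V_\Delta$.
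\end{theorem}

\begin{theorem}\label{thm:spherical}
Let $\Delta\ge3$ and write $\lambda=\Lambda(-e^{-\eta})$ with $\eta=te^{i\theta}$ and $t>0$.
\begin{enumerate}
\item For every $\gamma\in(0,\pi/2)$ there is $t_0>0$ such that, if $t<t_0$ and $|\theta|<\gamma$, then $\lambda\in V_\Delta$ and $Z_T(\lambda)\ne0$ for all spherically symmetric trees $T\in\mathcal G_\Delta$.
\item If $\pi/3<|\theta|<\pi/2$ is fixed, then $\lambda$ is an interior point of $\Zbar$ for all small $t$.
\end{enumerate}
\end{theorem}

Thus there is a nonempty open set in which $\mathcal Z_\Delta$ is dense although no spherically symmetric tree has a root there, and
\[
D_\Delta\subsetneq V_\Delta\subsetneq U_\Delta\qquad\text{for every }\Delta\ge3 .
\]
Sections~\ref{sec:setup}--\ref{sec:main} are devoted to Theorem~\ref{thm:main}. Theorems~\ref{thm:subdivided} and~\ref{thm:spherical} are proved in Sections~\ref{sec:subdivided} and~\ref{sec:spherical}. The main tool is the theory of indifferent fixed points of rational maps.

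\section{Setup and strategy}\label{sec:setup}

Throughout, $\lambda\ne0$. We write $f=f_d$ and denote the Julia set of $f$ by $J$. The dependence on $\lambda$ is usually suppressed, and $\D_r$ is the open disk of radius $r$ around $0$.

\subsection{Occupation ratios}
The \emph{occupation ratio} of a rooted graph $(G,v)$ is the rational function $R_{G,v}=Z_G/Z_{G-v}-1$. If $R_{G,v}(\lambda)=-1$, then $Z_G(\lambda)=0$. The ratio of a rooted tree equals $\lambda/\prod_i(1+R_i)$, where the $R_i$ are the ratios of the subtrees at the children of the root. Put
\[
F(z_1,\dots,z_d)=\frac{\lambda}{(1+z_1)\cdots(1+z_d)},
\]
and let $\mathcal R$ be the smallest set of rational functions of $\lambda$ that contains $0$ and is closed under $F$. Its nonzero elements are the ratios of the rooted trees in which each vertex has at most $d$ children.

\begin{definition}
Let $K=K_\lambda$ be the closure of $\{R(\lambda):R\in\mathcal R\}$ in the Riemann sphere $\CC$. We call $\lambda$ \emph{full} if $K_\lambda=\CC$.
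\end{definition}

The set $K$ contains $0$ and is mapped into itself by every $f_k$. It contains $F(z_1,\dots,z_d)$ whenever all $z_i$ are finite points of $K$. The forward images of an open set that meets $J$ are dense in $\CC$, so
\begin{equation}\label{eq:julia}
\text{if the interior of $K$ meets $J$, then $\lambda$ is full.}
\end{equation}

\begin{theorem}[Part of the Main Theorem in \cite{dBBGPR}]\label{thm:density}
Suppose that the values $R_{G,v}(\lambda)$, with $G\in\mathcal G_\Delta$ and $\deg v\le1$, are dense in $\CC$. Then $\lambda\in\Zbar$.
\end{theorem}

The functions $f_1(R)$ with $R\in\mathcal R$ are ratios of this kind. Hence all full parameters lie in $\Zbar$.

\subsection{The fixed point}
The function $\alpha\Lambda'(\alpha)/\Lambda(\alpha)=d(1-\alpha)/(d+\alpha)$ has positive real part for $|\alpha|\le1$, $\alpha\ne1$. So $\Lambda$ is injective on the closed unit disk, and on the unit circle it is real only at $\pm1$.

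For $\lambda=\Lambda(\alpha)$ with $0<|\alpha|\le1$, the map $f$ fixes $p=-\alpha/(d+\alpha)$ with multiplier $\alpha$. Conversely, a fixed point with multiplier $\beta$ equals $-\beta/(d+\beta)$ and forces $\lambda=\Lambda(\beta)$. So if $\alpha\ne1$, then $f$ has further fixed points and all of them are repelling.

The critical points of $f$ are $-1$ and $\infty$. We have $-1\mapsto\infty\mapsto0\mapsto\lambda$, and neither $\infty$ nor $0$ has any other preimage. We will use the following classical facts, see \cite[\S\S8--11, 15, 16]{Milnor}.

\begin{theorem}\label{thm:classical}
For a rational map of degree at least two the following hold.
\begin{enumerate}
\item The basin of an attracting or parabolic cycle contains a critical point.
\item The closure of the postcritical set contains all Cremer points and the boundaries of all Siegel disks and Herman rings.
\item Every Fatou component is eventually mapped onto a periodic component. The latter is part of an attracting or parabolic basin, a Siegel disk, or a Herman ring.
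\end{enumerate}
\end{theorem}

If $p$ has a Siegel disk, we denote it by $S$. Since $f$ is a bijection of $S$, the points $-1,\infty,0$ are not in $S$.

Define $a_0=0$ and $a_{n+1}=F(a_n,p,\dots,p)=p(1+p)/(1+a_n)$. By induction,
\begin{equation}\label{eq:an}
\frac{a_n-p}{a_n+1+p}=\Big(\frac{\alpha}{d}\Big)^{n+1}.
\end{equation}
So $a_n\notin\{-1,\infty,p\}$ and $a_n\to p$. If $p\in K$, then $a_n\in K$ for all $n$.

Our strategy is as follows. In a logarithmic coordinate, $F$ first averages its arguments and then applies $f$. This makes $K$ almost convex on small scales near $p$, and we will deduce that $K$ contains a disk around $p$ when $|\alpha|=1$ and $\alpha\ne\pm1$. By \eqref{eq:julia} this settles the parabolic and Cremer cases. In the Siegel case, a parameter that is not full would have a Siegel disk with an impossibly regular boundary. Finally, fullness is an open condition. Convex invariant sets are central in \cite{BBP} and \cite{BCSV}, where convexity is exact because $d=\infty$ or because fractional degrees are allowed. Here it has to be recovered from the true recursion.

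\section{Properties of the sets $K_\lambda$}\label{sec:properties}

Both subsections rest on covering a disk by its images under contractions that preserve $K$. This device goes back, in the present context, to \cite{BGGS} and \cite{dBBGPR}.

\subsection{Stability of full parameters}

\begin{lemma}\label{lem:open}
The set of full parameters is open. In particular it is contained in the interior of $\Zbar$.
\end{lemma}

\begin{proof}
Let $B$ be the closed disk of radius $1/10$ around $1/2$ and let $M=f_1(K)\setminus\{0,\infty\}$. For $\mu=f_1(a)\in M$ the map $z\mapsto\mu/(1+z)=F(z,a,0,\dots,0)$ preserves $K$. Let $\lambda_0$ be full. By the continuity of finitely many elements of $\mathcal R$, for all $\lambda$ near $\lambda_0$ the set $K$ meets $B$ and every point of $\D_2$ is within $1/100$ of $M$. We show that such $\lambda$ are full.

Let $\delta\le1/5$ be the largest distance from a point of $B$ to $K$. Given $y\in B$, choose $\mu\in M$ with $|\mu-3y/2|\le1/100$. Then $b=\mu/y-1$ lies in $B$, so there is $z\in K$ with $|z-b|\le\delta$. The point $\mu/(1+z)\in K$ satisfies
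\[
\Big|\frac{\mu}{1+z}-y\Big|=\frac{|y|\,|z-b|}{|1+z|}\le\frac{0.6}{1.2}\,\delta .
\]
Hence $\delta\le\delta/2$, that is, $B\subseteq K$. Taking $\mu$ within $1/100$ of $-3/2$, we see that $K$ contains a neighborhood of $-1$, and therefore one of $\infty$. Every nonzero complex number equals $F(z_1,z_2,0,\dots,0)$ with $z_1$ and $z_2$ in these two neighborhoods.
\end{proof}

\subsection{Small scales near the fixed point}
Let $\lambda=\Lambda(\alpha)$ with $0<|\alpha|\le1$. Put $E(w)=(1+p)e^w-1$ and $L=E^{-1}(K)$. Then
\begin{equation}\label{eq:average}
F(E(w_1),\dots,E(w_d))=p\,e^{-(w_1+\dots+w_d)}=f\Big(E\Big(\frac{w_1+\dots+w_d}{d}\Big)\Big).
\end{equation}
In the coordinate $w$ the map $f$ becomes $G(w)=\log\frac{1+pe^{-dw}}{1+p}$ near $0$, with $G(0)=0$ and $G'(0)=\alpha$. By \eqref{eq:average}, if the average of $d$ points of $L$ is close to $0$, then $G$ maps it into $L$.

The next lemma uses Hausdorff convergence of closed sets in $\CC$, after adding the point $\infty$ to each set. Every sequence has a convergent subsequence.

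\begin{lemma}\label{lem:blowup}
Let $\alpha_n\to\alpha_0$ with $|\alpha_n|\le1=|\alpha_0|$, and let $r_n>0$ tend to $0$. Suppose that the sets $L_n$ belonging to $\alpha_n$ contain $0$ and that $L_n/r_n$ converges to a closed set $X\subseteq\C$.
\begin{enumerate}
\item The set $X$ is convex and $\alpha_0X=X$.
\item If $\D_\rho\subseteq X$, then $\D_{\rho r_n/6}\subseteq L_n$ for all large $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The maps $G(r_nx)/r_n$ converge locally uniformly to $\alpha_0x$. So $\alpha_0(x_1+\dots+x_d)/d\in X$ whenever all $x_i\in X$. In particular $\alpha_0X\subseteq X$, and equality holds because $\alpha_0^{-1}$ is a limit of positive powers of $\alpha_0$. Thus $X$ is closed under $d$-fold averages. Being a closed set, it is convex.

For (2) put $r=\rho r_n$. Take $n$ so large that $|\alpha_n|\ge9/10$, that $|G'-\alpha_n|\le1/10$ on $\D_r$, and that every point of $\D_r$ is within $r/(6d)$ of $L_n$. Let $\delta\le r/(6d)$ be the largest distance from a point of $B=\overline{\D_{r/6}}$ to $L_n$.

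Let $y\in B$. By Rouch\'e's theorem $y=G(y')$ with $|y'|<r/4$. Choose $a\in L_n$ within $r/(6d)$ of $dy'/(d-1)$. Then $b=dy'-(d-1)a$ lies in $B$, so there is $w\in L_n$ with $|w-b|\le\delta$. The point
\[
G\Big(\frac{w+(d-1)a}{d}\Big)=G\Big(y'+\frac{w-b}{d}\Big)\in L_n
\]
is within $1.1\,\delta/d\le0.55\,\delta$ of $y$. Hence $\delta=0$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

In this section $\lambda=\Lambda(\alpha)$ with $|\alpha|=1$ and $\alpha\ne\pm1$. If $p$ is a Siegel point, we fix a conformal map $\psi:\D_1\to S$ with $f(\psi(\zeta))=\psi(\alpha\zeta)$ and put $S_r=\psi(\D_r)$ for $0<r\le1$. The branch of $E^{-1}$ that sends $p$ to $0$ maps $S_r$ conformally onto a domain $A_r$. This domain is disjoint from $A_r+2\pi i$.

\begin{lemma}\label{lem:interior}
The point $p$ lies in the interior of $K$.
\end{lemma}

\begin{proof}
We first show that $p\in K$. The postcritical set of $f$ is contained in $K\cup\{\infty\}$, so by Theorem~\ref{thm:classical} we may assume that $p$ is a Siegel point. Then $\partial S\subseteq K$, since $\partial S$ has no isolated points.

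Suppose that $p\notin K$, and let $r\le1$ be maximal such that $S_r\cap K=\emptyset$. We have $\partial S_r\subseteq K$, because for $r<1$ the curve $\partial S_r$ contains a point of $K$ and every orbit on it is dense. The component of $A_r\cap i\R$ through $0$ is a bounded segment. Its endpoints $b,b'$ satisfy $E(b),E(b')\in\partial S_r$. By \eqref{eq:average} the point
\[
f\Big(E\Big(\frac{b+(d-1)b'}{d}\Big)\Big)
\]
lies in $K$. It also lies in $f(S_r)=S_r$, a contradiction.

So $p\in K$, and hence $a_n\in K$ for all $n$. Write $a_n=E(w_n)$ with $0\ne w_n\to0$, and apply Lemma~\ref{lem:blowup} along a subsequence, with $\alpha_n=\alpha$ and $r_n=|w_n|$. The limit $X$ contains a point $x$ with $|x|=1$, and therefore the convex hull of the points $\alpha^jx$. As $\alpha\ne\pm1$, this hull contains a disk around $0$. Part (2) of the lemma finishes the proof.
\end{proof}

\begin{lemma}\label{lem:full}
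The parameter $\lambda$ is full.
\end{lemma}

\begin{proof}
Suppose not. Let $\Omega$ be the component of the interior of $K$ that contains $p$. By \eqref{eq:julia} it lies in the Fatou set, so $p$ is a Siegel point and $\Omega\subseteq S$. Since $f(\Omega)\subseteq\Omega$, the domain $\Omega$ is a union of invariant curves. Thus $\Omega=S_r$ for some $r\le1$. Put $A=A_r$.

Let $b\in L$ and put $h(z)=F(E(b),z,\dots,z)$. We claim that if $h(\Omega)$ meets $\overline\Omega$, then
\begin{equation}\label{eq:homothety}
\frac{b'+(d-1)A}{d}\subseteq A\qquad\text{for some }b'\in b+2\pi i\mathbb Z.
\end{equation}
Indeed, $h(\Omega)$ is an open connected subset of $K$, so it is then contained in $\Omega$. The map $(f|_\Omega)^{-1}\circ h$ corresponds to a holomorphic self-map $w\mapsto w'$ of $A$ with $e^{dw'}=e^{b+(d-1)w}$. Hence $w'=(b'+(d-1)w)/d$ for a constant $b'\in b+2\pi i\mathbb Z$, as claimed. Iterating this contraction shows that $b'\in\overline A$, and so $E(b)\in\overline\Omega$. We apply the claim in two ways.

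First let $b\in A$. Then $h(E(b))=f(E(b))\in\Omega$, so the claim applies, and the self-map fixes $b$, so $b'=b$. Thus $(A+(d-1)A)/d\subseteq A$, and $\overline A$ is convex. If $x$ is an interior point of $\overline A$, then the open sets $A$ and $dx-(d-1)A$ are both dense near $x$. They therefore intersect, which gives $x\in A$. So $A$ is convex.

Next let $E(b)=a_n$, so that $h(p)=a_{n+1}$. The claim shows that $a_{n+1}\in\overline\Omega$ implies $a_n\in\overline\Omega$. Since $a_n\to p$, we obtain $0=a_0\in\overline\Omega$. As $0\notin S$, this forces $\Omega=S$. From $f(\overline S)=\overline S$ it now follows that $\infty$ and $-1$ lie in $\overline S$ too. So $\re w$ is unbounded above and below on $A$.

The recession cone of the convex set $A$ contains no vertical direction, because $A\cap(A+2\pi i)=\emptyset$. It therefore contains a direction with positive real part and one with negative real part, and these two must be opposite. Hence $A$ is a strip between two parallel lines.

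Now $\psi$ is the composition of $E$ with a conformal map of $\D_1$ onto a strip, so it extends holomorphically across an arc of the unit circle. Finitely many rotations of this arc by powers of $\alpha$ cover the circle. The equation $\psi(\alpha\zeta)=f(\psi(\zeta))$ then extends $\psi$ meromorphically to a larger disk. On that disk the maps $f^n(\psi(\zeta))=\psi(\alpha^n\zeta)$ form a normal family. This places $\partial S$ in the Fatou set, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:full} and~\ref{lem:open}, every non-real point of $\partial U_\Delta$ is an interior point of $\Zbar$. The two real points lie in $\overline{D_\Delta}$ because $(-\lambda_\Delta^*,\lambda_\Delta)\subseteq D_\Delta$.
\end{proof}

\section{Once subdivided Cayley trees}\label{sec:subdivided}

The ratios of once subdivided Cayley trees are the functions $(f^m\circ f_1\circ f^n)(0)$ with $m,n\ge1$. We will show that $f_1(S)$ meets $J$ for a dense set of Siegel parameters, and that the orbit of $0$ sweeps out $S$ at nearby parameters in $U_\Delta$.

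\subsection{Siegel disks of bounded type}
A number $\alpha=e^{2\pi i\vartheta}$ has \emph{bounded type} if $\vartheta$ is irrational and has bounded continued fraction coefficients. Such numbers are dense in the unit circle, and for them $p$ is a Siegel point by Siegel's theorem.

\begin{theorem}[Zhang \cite{Zhang}]\label{thm:Zhang}
A fixed Siegel disk of bounded type of a rational map of degree at least two is a quasidisk, in particular a Jordan domain, and its boundary contains a critical point.
\end{theorem}

For non-real $\lambda$, let $\Sigma_\lambda$ be the open sector of angle less than $\pi$ bounded by the rays from $0$ through $1$ and through $\lambda$.

\begin{lemma}\label{lem:sector}
If $\alpha$ has bounded type and $f_1(S)\cap J=\emptyset$, then $\Sigma_\lambda\subseteq S$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:Zhang} and Carath\'eodory's theorem, $f$ is a homeomorphism of $\overline S$, and $-1,\infty,0,\lambda$ all lie on $\partial S$. Theorem~\ref{thm:classical} shows that every Fatou component is eventually mapped onto $S$. Indeed, both critical points lie in $J$. Any other rotation domain would have its boundary in $\partial S$, so it would equal $\CC\setminus\overline S$, but this set contains preimages of $S$.

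We first prove that $f_1(S)\subseteq S$. The Fatou component $S'$ containing $f_1(S)$ has the three points $\infty,0,\lambda$ of $\partial S$ in its closure. If $S'\ne S$, then some forward image of $S'$ is a component of $f^{-1}(S)$ other than $S$, and it too has three points of $\partial S$ in its closure. This component equals $\rho(S)$, where $\rho(z)=\xi(1+z)-1$ and $\xi^d=1\ne\xi$. One of the three points, say $z$, differs from $-1$ and $\infty$. Then $z$ and $\rho^{-1}(z)$ are distinct points of $\overline S$ with the same image under $f$, a contradiction.

Hence $T=(f|_{\overline S})^{-1}\circ f_1$ is a continuous self-map of $\overline S$ that preserves $S$. It fixes $0$ and $\infty$ and satisfies $(1+T(z))^d=1+z$. Let $u$ be the continuous branch of $\log(1+z)$ on $\overline S\setminus\{-1,\infty\}$ with $u(0)=0$, and put $A=u(S)$. Then $u\circ T=u/d$, so $A/d\subseteq A$.

A point $z\in S$ close to $\infty$ can be joined to $T(z)$ by a path in $S$ that stays close to $\infty$. This gives a path in $A\cap\{\re w>0\}$ from some $a$ to $a/d$. Concatenating its rescalings by $d^{-n}$ and returning to the coordinate $z$, we obtain a path in $S$ that tends to $0$ and along which a continuous branch of $\arg z$ is bounded. Its preimage under $f|_S$ tends to $\infty$ with $\arg(1+z)$ bounded, and so with $\arg z$ bounded. The next preimage tends to $-1$ with $\arg(1+z)$ bounded.

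So $A$ contains two paths with bounded imaginary parts whose real parts tend to $+\infty$ and $-\infty$. Dividing them by $d^n$ and letting $n\to\infty$ gives $\R\subseteq\overline A$. Thus $\overline S$ contains $[-1,\infty]$ and its image $\lambda\cdot[0,\infty]$, and in particular it contains $\partial\Sigma_\lambda$. The connected set $\CC\setminus\overline S$ misses $\partial \Sigma_\lambda$ and accumulates at $-1\notin\overline{\Sigma_\lambda}$. It is therefore disjoint from $\Sigma_\lambda$, and the open set $\Sigma_\lambda$ lies in $S$.
\end{proof}

\begin{corollary}\label{cor:meets}
The numbers $\alpha$ of bounded type for which $f_1(S)$ meets $J$ are dense in the unit circle.
\end{corollary}

\begin{proof}
Otherwise there is a non-real root of unity $\alpha_0$ that is a limit of numbers of bounded type with $\Sigma_\lambda\subseteq S$. For these parameters the iterates of $f$ omit $-1,0,\infty$ on $\Sigma_\lambda$. By Hurwitz's theorem the same is true at $\lambda_0=\Lambda(\alpha_0)$, so $\Sigma_{\lambda_0}$ lies in a single Fatou component.

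By Theorem~\ref{thm:classical}, the points $0$ and $\lambda_0=f(0)$ lie in the parabolic basin of $p$. Both are on $\partial\Sigma_{\lambda_0}$, so they lie in the same Fatou component. But $f$ rotates the attracting directions at $p$ by $\alpha_0\ne1$, so no component of this basin is invariant.
\end{proof}

\subsection{Passing to the interior of the cardioid}

\begin{lemma}\label{lem:sweep}
Suppose that $p$ has a Siegel disk $S$ at the parameter $\Lambda(\alpha_0)$. There are integers $n_j\to\infty$ and a conformal map $\psi$ of $\D_1$ onto $S$ with $\psi(0)=p$ such that $f^{n_j}(0)$, evaluated at $\lambda=\Lambda(\alpha_0e^{-\tau/n_j})$, converges to $\psi(e^{-\tau})$ locally uniformly for $\re\tau>0$.
\end{lemma}

The proof is given in the appendix.

\begin{proof}[Proof of Theorem~\ref{thm:subdivided}]
Take $\alpha_0$ as in Corollary~\ref{cor:meets} with $\lambda_0=\Lambda(\alpha_0)\in W$. Let $q(\lambda)$ be a repelling fixed point of $f$ that depends holomorphically on $\lambda$ near $\lambda_0$. The iterated preimages of $q(\lambda_0)$ are dense in the perfect set $J$. So at $\lambda_0$ we have $f^m(f_1(\psi(e^{-\tau_0})))=q(\lambda_0)$ for some $m\ge1$ and $\re\tau_0>0$. By Lemma~\ref{lem:sweep} and Hurwitz's theorem, there are $h=f^m\circ f_1\circ f^n$ with $n\geq 1$ and a nonzero $\lambda_1\in W\cap U_\Delta$ that is an isolated solution of
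\[
h(0)=q(\lambda).
\]
At $\lambda_1$ the orbit of $0$ under $f$ converges to $p$, so it avoids $-1$ and $\infty$. The $f$-orbit of $f_1(f^n(0))$ avoids them as well, since it lands on $q(\lambda_1)$. Hence $h'(0)\ne0$ at $\lambda_1$. On a small bidisk around $(\lambda_1,-1)$ the function $b(\lambda,z)=h(f^2(z))$ is therefore holomorphic, and $\partial_zb$ vanishes exactly when $z=-1$.

The point $-1$ is not periodic at $\lambda_1$, so it has non-critical iterated preimages arbitrarily close to $q(\lambda_1)$. Compose the corresponding inverse branch with iterates of the contracting branch of $f^{-1}$ at $q(\lambda)$. On a smaller bidisk this gives inverse branches $\chi_N(\lambda,z)$ of $f^N$, for all large $N$, such that $\chi_N\to q(\lambda)$ and $\partial_z\chi_N\to0$ uniformly.

Choose a small closed disk $Q\subseteq W\cap U_\Delta$ around $\lambda_1$ in which $b(\lambda,-1)-q(\lambda)$ has no other zero. Then choose $\delta>0$ small and $N$ large. By Rouch\'e's theorem, the equation
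\[
b(\lambda,z)=\chi_N(\lambda,z)
\]
has the same positive number of solutions $\lambda\in Q$ for all $z\in[-1,-1+\delta]$, and none on $\partial Q$. We can therefore select a solution $\lambda(z)$ that is continuous on this interval. At the parameter $\lambda(z)$, the point $z$ is fixed by $g=f^N\circ h\circ f^2\in H_\Delta$, with multiplier $\partial_zb/\partial_z\chi_N$.

At $\lambda(-1)$ we have $(f^{N+m}\circ f_1\circ f^n)(0)=-1$. This is the required root.

The multiplier is $0$ at $z=-1$, and it has modulus greater than $1$ at $z=-1+\delta$ if $N$ is large. Let $z_1$ be the first point at which its modulus is $1$. If $\lambda(z_1)\notin V_\Delta$ we are done. Otherwise $g$ has an attracting fixed point different from $z_1$ at $\lambda(z_1)$, and this point persists under perturbation. For $z$ slightly smaller than $z_1$ the map $g$ then has two attracting fixed points, so $\lambda(z)\notin V_\Delta$.
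\end{proof}

\section{Parameters near $\lambda_\Delta$}\label{sec:spherical}

In this section $\alpha=-e^{-\eta}$ with $\eta=t\omega$ and $\omega=e^{i\theta}$. For $\eta=0$ we have $\lambda=\lambda_\Delta=d^d/(d-1)^{d+1}$ and $p=1/(d-1)$. At this parameter every $f_k$ maps the interval $[f(\lambda_\Delta+1)/2,\lambda_\Delta+1]$ into its interior, which contains $p$ and $\lambda_\Delta$. Near this interval we use the coordinate
\[
y=\arsinh\sqrt z-\arsinh\sqrt p,
\]
which is a standard potential in proofs of correlation decay (see e.g.\ \cite{LLY}). Let $I$ be the image of the interval for $\eta=0$. In the coordinate $y$ the maps $f_k$ become maps $g_k$ that are holomorphic in $(\eta,y)$ near $\{0\}\times I$. We write $g=g_d$.

\subsection{The real parameter}

\begin{lemma}\label{lem:real}
For $\eta=0$ there are constants $\kappa<1$ and $c,c_1>0$ such that on $I$
\[
|g_k'|\le\kappa\quad(k<d),\qquad |g'(y)|\le1-c_1y^2,\qquad g(y)=-y+cy^3+O(y^4).
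\]
\end{lemma}

\begin{proof}
In terms of $z>0$ we have
\[
g_k'(y)^2=\frac{k^2zf_k(z)}{(1+z)(1+f_k(z))},
\]
which is less than $1$ if $k=1$. Its logarithmic derivative is $\frac1{1+z}\big(\frac1z-\frac{k}{1+f_k(z)}\big)$, and the last factor has negative derivative. So there is a unique and nondegenerate maximum, at the solution $z_k$ of $kz=1+f_k(z)$. The maximal value is $k(kz_k-1)/(1+z_k)$. For $k\ge2$ this is less than $1$ exactly when $z_k<1/(k-1)$, that is, when $\lambda<k^k/(k-1)^{k+1}$. These thresholds decrease strictly with $k$, which gives the bound for $k<d$. For $k=d$ the maximum equals $1$ and is attained at $z_d=p$. Since $g'<0$, the other two statements follow.
\end{proof}

\begin{lemma}\label{lem:words}
Let $\eta=0$ and $\varepsilon>0$. There is $n_0$ such that $|(g_{k_{n_0}}\circ\dots\circ g_{k_1})'(0)|\le\varepsilon$ whenever $k_1<d$.
\end{lemma}

\begin{proof}
Consider an infinite sequence $(k_i)$ with $k_1<d$. By Lemma~\ref{lem:real}, the modulus of the derivative of the first $n$ maps is non-increasing in $n$. The space of sequences is compact, so by Dini's theorem it suffices to show that this modulus tends to $0$. This is clear if $k_i<d$ for infinitely many $i$, so assume that $k_i=d$ for all large $i$.

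The orbit $y_n=(g_{k_n}\circ\dots\circ g_{k_1})(0)$ never returns to $0$, for an arithmetic reason. Let $\nu$ be the valuation at a prime dividing $d$. Then $\nu(p)=0$, whereas $\nu(f_{k_1}(p))=(d-k_1)\nu(d)>0$. If $\nu(z)>0$, then $\nu(f_k(z))=\nu(\lambda_\Delta)>0$ for every $k$. So the orbit of $p$ never returns to $p$.

If $\sum y_n^2$ converged, then $y_n\to0$ and $|y_{n+1}|\ge|y_n|(1-2cy_n^2)$ for large $n$. As $y_n\ne0$, these two statements are incompatible. Hence $\sum y_n^2=\infty$, and the bound $|g'(y_n)|\le1-c_1y_n^2$ finishes the proof.
\end{proof}

\subsection{The rescaled dynamics}
For all small $\eta$ we have $g(0)=0$ and $g'(0)=-e^{-\eta}$. By Lemma~\ref{lem:real}, uniformly for bounded $x$ and all $\theta$,
\begin{equation}\label{eq:euler}
-\frac{g(\sqrt t\,x)}{\sqrt t}=x+t\,v(x)+O(t^{3/2}),\qquad v(x)=-\omega x-cx^3 .
\end{equation}
Let $\Phi_s$ be the flow of $\dot x=v(x)$. Since $v$ is odd, the convergence of Euler's method gives
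\begin{equation}\label{eq:flow}
(-1)^n\,\frac{g^n(\sqrt t\,x)}{\sqrt t}=\Phi_{nt}(x)+o(1)\qquad(t\to0),
\end{equation}
uniformly as long as $nt$ and the trajectory of $x$ remain bounded.

\begin{proof}[Proof of Theorem~\ref{thm:spherical}(1)]
Constants may depend on $d$ and $\gamma$, and $t$ is taken sufficiently small. Put $\varepsilon^2=\cos\gamma/(4c)$ and
\[
N=\{y:\re y\in I,\ |\im y|\le\varepsilon\sqrt t\,\}.
\]
We will show that every orbit that starts in $N$ stays within $O(\sqrt t)$ of $I$, whatever sequence of maps $g_k$ is applied.

Let $y=s+i\sigma\in N$. Then $\re g_k(y)\in I$ for all $k$. Passing from $\eta=0$ to $\eta$ changes $g_k(y)$ by $O(t)$, and it changes $g(y)$ by $O(t|y|)$. So Lemma~\ref{lem:real} and Taylor expansion in $\sigma$ give
\begin{align*}
|\im g_k(y)|&\le\kappa\varepsilon\sqrt t+O(t)\qquad(k<d),\\
|\im g(y)|&\le(1-c_1s^2)\,\varepsilon\sqrt t+O\big(t|s|+t^{3/2}\big).
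\end{align*}
Thus $g_k(N)\subseteq N$ for $k<d$, and there is a constant $M_1$ such that $g(y)\in N$ whenever $|s|\ge M_1\sqrt t$.

Suppose that $|s|\le M_1\sqrt t$, and put $x=y/\sqrt t$. From $|\im x|\le\varepsilon$ we get $\re(\bar\omega x^2)\ge-\varepsilon^2/\cos\theta\ge-1/(4c)$. For $x\ne0$ the variable $u=x^{-2}$ therefore satisfies
\[
|c+\omega u|^2=c^2+|u|^2\big(1+2c\re(\bar\omega x^2)\big)\ge c^2+|u|^2/2 .
\]
Under the flow $\dot u=2(c+\omega u)$, so $|c+\omega u|$ grows exponentially at rate $2\cos\theta$. Hence the trajectories of these $x$ are uniformly bounded and tend to $0$ uniformly. Moreover, for a small constant $\delta$ the disk $|y|\le\delta\sqrt t$ is $g$-invariant, because
\[
|g(y)|\le|y|\big(e^{-t\cos\gamma}+O(t|y|+|y|^2)\big).
\]
By \eqref{eq:flow}, there is a constant $M$ such that the whole $g$-orbit of $y$ stays in $B=\D_{M\sqrt t}$. We conclude that $g^n(N)\subseteq N\cup B$ for all $n$.

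Take $n_0$ from Lemma~\ref{lem:words} for the bound $\varepsilon/(2M)$. A composition of $n_0$ maps that starts with some $g_k$, $k<d$, sends $B$ to within $\varepsilon\sqrt t/2+O(t)$ of an interior point of $I$, and hence into $N$. The intermediate images stay within $O(\sqrt t)$ of $I$. So an orbit that leaves $N$ remains in $N\cup B$ until some $g_k$ with $k<d$ is applied, and at most $n_0$ steps later it is back in $N$. This proves the assertion about orbits.

The point $f_k(0)=\lambda$ corresponds to a point of $N$. Hence all values $h(0)$ with $h\in H_\Delta$ lie within $O(\sqrt t)$ of a fixed compact interval of positive numbers. Let $T\in\mathcal G_\Delta$ be spherically symmetric, and let $R_w$ be the ratio of the subtree below a vertex $w$. Each $R_w(\lambda)$ is of the form $h(0)$, or of the form $\lambda/(1+h(0))^\Delta$ if $w$ is the root and has degree $\Delta$. So each $R_w(\lambda)$ has positive real part, and $Z_T(\lambda)=\prod_w(1+R_w(\lambda))\ne0$.

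Finally, Lemma 13 of \cite{Buys} states that if an element of $H_\Delta$ other than an iterate of $f_1$ has an indifferent fixed point at some parameter, then this parameter is a limit of roots of trees in $\mathcal G_\Delta$. The trees constructed in its proof are spherically symmetric. So no such fixed point occurs in the connected open region given by $0<t<t_0$ and $|\theta|<\gamma$. The number of attracting fixed points of each of these maps is therefore constant on the region. It equals $1$, because the parameters with $\theta=0$ lie in $D_\Delta\subseteq V_\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spherical}(2)]
By Lemma~\ref{lem:open} it suffices to show that $\lambda$ is full for small $t$. Suppose that this fails along a sequence $t\to0$. The orbit of $0$ converges to $p$, so $p\in K$. Pass to a subsequence along which $L/\sqrt t$ converges. We have $y=\beta w+O(w^2)$, where $\beta$ tends to a positive number, so $K$ also converges in the coordinate $x=y/\sqrt t$. By Lemma~\ref{lem:blowup} the limit $X$ is convex and $X=-X$.

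For $j=O(\log(1/t))$ we have $\alpha^j=(-1)^j(1+o(1))$. Choose $j$ such that $d^{-j}$ is comparable to a large multiple of $\sqrt t$. Then \eqref{eq:an} shows that $X$ contains real points of arbitrarily large modulus. Therefore $X=\{|\im x|\le\sigma\}$ for some $0\le\sigma\le\infty$.

By \eqref{eq:flow}, $X$ is forward invariant under the flow. If $\sigma<\infty$, this requires
\[
\im v(s+i\sigma)=-s\sin\theta-\sigma\cos\theta-3c\sigma s^2+c\sigma^3\le0\qquad\text{for all }s\in\R .
\]
This is false for $\sigma=0$. For $\sigma>0$ the maximum over $s$ equals
\[
\frac{\sin^2\theta}{12c\sigma}+c\sigma^3-\sigma\cos\theta\ \ge\ \sigma\Big(\frac{|\sin\theta|}{\sqrt3}-\cos\theta\Big)>0 .
\]
Hence $X=\C$. By Lemma~\ref{lem:blowup}, any given disk in the coordinate $x$ is eventually contained in $K$.

The vector field $v$ has a zero $x_0$ with $x_0^2=-\omega/c$ and $v'(x_0)=2\omega$. By \eqref{eq:euler}, the map $g^2$ has the form $x+2tv(x)+O(t^{3/2})$ in the coordinate $x$. By Hurwitz's theorem it has a fixed point near $x_0$, with multiplier $1+4t\omega+o(t)$. This point is repelling since $\re\omega>0$, and it lies in the interior of $K$. So $\lambda$ is full by \eqref{eq:julia}, a contradiction.
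\end{proof}

\section{Concluding remarks}

Away from the real axis, the layer of roots given by Theorem~\ref{thm:main} has a relative width that does not degenerate with the degree.

\begin{corollary}
For every $\varepsilon>0$ there is $\delta>0$ such that $\Lambda(re^{i\theta})\in\Zbar$ for all $\Delta\ge3$, $1-\delta\le r\le1$ and $|\sin\theta|\ge\varepsilon$.
\end{corollary}

\begin{proof}
As $d\to\infty$, the functions $d\cdot\Lambda(\alpha)$ converge to $-\alpha e^{-\alpha}$ uniformly on the closed unit disk. So Theorem~\ref{thm:BBP} provides one $\delta$ for all large $\Delta$. Theorem~\ref{thm:main} and compactness take care of the finitely many other degrees.
\end{proof}

Our arguments give no explicit value of $\delta$, and they do not describe $\partial D_\Delta$. In particular we do not settle the conjecture of \cite{dBBGPR} that $\C\setminus\Zbar$ is connected. It also remains open whether Theorem~\ref{thm:main} holds for the roots of spherically symmetric trees alone. By Theorem~\ref{thm:subdivided} these roots accumulate at every point of $\partial U_\Delta$ from the inside, but we have not shown that they are dense near every non-real boundary point.

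\appendix

\section{Proof of Lemma~\ref{lem:sweep}}

The main step is the non-tangential convergence of linearizing maps to that of the Siegel disk. Results of this type are due to Yoccoz \cite{Yoccoz} for quadratic polynomials and to Gumenuk \cite{Gumenuk} for general maps. We give a direct argument for the case at hand.

For $0<|\alpha|<1$ let $\varphi_\alpha=\lim\alpha^{-n}(f^n-p)$ be the Koenigs map on the basin of $p$. By \cite[Lemma 8.5]{Milnor}, its local inverse $\psi_\alpha$ at $0$ extends univalently to a maximal disk $\D_{r(\alpha)}$, and homeomorphically to the closed disk. The boundary of the image contains a critical point. This point is not $-1$, since otherwise the critical point $\infty=f(-1)$ would lie in the image, on which $f$ is injective. So it is $\infty$. With the holomorphic function $e(\alpha)=\varphi_\alpha(\infty)$ we obtain
\begin{equation}\label{eq:koenigs}
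r(\alpha)=|e(\alpha)|,\qquad f^n(0)=\psi_\alpha\big(\alpha^{n+1}e(\alpha)\big).
\end{equation}
Let $\psi_0$ be the linearizing map of $\D_{r_0}$ onto $S$ with $\psi_0'(0)=1$.

\begin{lemma}\label{lem:stolz}
Let $C\ge1$. If $\alpha=\alpha_0e^{-\varepsilon}$ and $\varepsilon\to0$ with $0<|\varepsilon|\le C\re\varepsilon$, then $r(\alpha)\to r_0$ and $\psi_\alpha\to\psi_0$ locally uniformly on $\D_{r_0}$.
\end{lemma}

\begin{proof}
The $\psi_\alpha$ are normalized univalent functions, and every limit of them linearizes $f$ at $\alpha_0$. So $\limsup r(\alpha)\le r_0$, and it only remains to show that $\liminf r(\alpha)\ge r_0$.

Fix $r<r'<r_0$. In the coordinate $\zeta$ given by $z=\psi_0(\zeta)+p(\alpha)-p(\alpha_0)$, the map $f$ is injective on $\D_{r'}$ for small $\varepsilon$, and it has the form
\[
\zeta\mapsto\alpha_0\zeta\exp\big(-\varepsilon V(\zeta)+O(\varepsilon^2)\big)
\]
with $V$ holomorphic and $V(0)=1$. As $\alpha_0$ is not a root of unity, the averages $V_N(\zeta)=\frac1N\sum_{j<N}V(\alpha_0^j\zeta)$ tend to $1$ uniformly on $\D_r$. Fix $N$ such that $|V_N-1|\le1/(2C)$ there. On $\D_r$ the $N$-th iterate equals
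\[
\alpha_0^N\zeta\exp\big(-N\varepsilon V_N(\zeta)+O(\varepsilon^2)\big),
\]
which has modulus at most $e^{-N\re\varepsilon/4}|\zeta|$ for small $\varepsilon$. So orbits starting in $\D_r$ stay in $\D_{r'}$ and converge to $0$. Hence $\varphi_\alpha$ is univalent on $\D_r$ in this coordinate. Any limit of these normalized maps commutes with the rotation by $\alpha_0$, and is therefore the identity. Thus $\varphi_\alpha(\D_r)$ contains a disk of radius $r-o(1)$ around $0$, which gives $\liminf r(\alpha)\ge r$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sweep}]
Put $\alpha=\alpha_0e^{-\tau/n}$. The functions $\tau\mapsto\alpha_0^{n+1}e^{-\tau/n}e(\alpha)$ are holomorphic for $\re\tau>0$. By Lemma~\ref{lem:stolz} their moduli converge to $r_0$ locally uniformly. So along a subsequence they converge to a constant $e_0$ with $|e_0|=r_0$. By \eqref{eq:koenigs} and Lemma~\ref{lem:stolz}, $f^n(0)\to\psi_0(e_0e^{-\tau})$ along this subsequence. We take $\psi(\zeta)=\psi_0(e_0\zeta)$.
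\end{proof}

\begin{thebibliography}{99}

\bibitem{Barvinok}
A.~Barvinok, \emph{Combinatorics and complexity of partition functions}, Algorithms and Combinatorics 30, Springer, 2016.

\bibitem{BBP}
F.~Bencs, P.~Buys and H.~Peters, \emph{The limit of the zero locus of the independence polynomial for bounded degree graphs}, Michigan Math. J. (2024), doi:10.1307/mmj/20226256; arXiv:2111.06451.

\bibitem{BCSV}
F.~Bencs, P.~Csikv\'ari, P.~Srivastava and J.~Vondr\'ak, \emph{On complex roots of the independence polynomial}, arXiv:2204.04868.

\bibitem{BGGS}
I.~Bez\'akov\'a, A.~Galanis, L.~A. Goldberg and D.~\v{S}tefankovi\v{c}, \emph{Inapproximability of the independent set polynomial in the complex plane}, SIAM J. Comput. 49 (2020).

\bibitem{dBBGPR}
D.~de Boer, P.~Buys, L.~Guerini, H.~Peters and G.~Regts, \emph{Zeros, chaotic ratios and the computational complexity of approximating the independence polynomial}, Math. Proc. Cambridge Philos. Soc. 176 (2024); arXiv:2104.11615.

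\bibitem{Buys}
P.~Buys, \emph{On the location of roots of the independence polynomial of bounded degree graphs}, arXiv:1903.05462. Published as \emph{Cayley trees do not determine the maximal zero-free locus of the independence polynomial}, Michigan Math. J. 70 (2021), 635--648. Numbering refers to the arXiv version.

\bibitem{Gumenuk}
P.~Gumenuk, \emph{Carath\'eodory convergence of immediate basins of attraction to a Siegel disk}, arXiv:math/0608644.

\bibitem{LLY}
L.~Li, P.~Lu and Y.~Yin, \emph{Correlation decay up to uniqueness in spin systems}, Proceedings of SODA 2013, 67--84.

\bibitem{Milnor}
J.~Milnor, \emph{Dynamics in one complex variable}, third edition, Annals of Mathematics Studies 160, Princeton University Press, 2006.

\bibitem{PatelRegts}
V.~Patel and G.~Regts, \emph{Deterministic polynomial-time approximation algorithms for partition functions and graph polynomials}, SIAM J. Comput. 46 (2017), 1893--1919.

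\bibitem{PR}
H.~Peters and G.~Regts, \emph{On a conjecture of Sokal concerning roots of the independence polynomial}, Michigan Math. J. 68 (2019), 33--55.

\bibitem{ScottSokal}
A.~D. Scott and A.~D. Sokal, \emph{The repulsive lattice gas, the independent-set polynomial, and the Lov\'asz local lemma}, J. Stat. Phys. 118 (2005), 1151--1261.

\bibitem{Shearer}
J.~B. Shearer, \emph{On a problem of Spencer}, Combinatorica 5 (1985), 241--245.

\bibitem{Yoccoz}
J.-C. Yoccoz, \emph{Th\'eor\`eme de Siegel, nombres de Bruno et polyn\^omes quadratiques}, Ast\'erisque 231 (1995), 3--88.

\bibitem{Zhang}
G.~Zhang, \emph{All bounded type Siegel disks of rational maps are quasi-disks}, Invent. Math. 185 (2011), 421--466.

\end{thebibliography}

\end{document}
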